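\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ftwo}{\mathbb{F}_2}
\newcommand{\eps}{\varepsilon}
\renewcommand{\P}[1]{\mathbb{P}\left[{#1}\right]}
\newcommand{\E}[1]{\mathbb{E}\left[{#1}\right]}
\newcommand{\hrw}{h_{RW}}
\DeclareMathOperator{\St}{St}

\begin{document}

\title[Full entropy realization]{Full entropy realization for virtually free groups and virtually special groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $\mu$ be a generating probability measure on a finitely generated virtually free group $G$. Hartman and Tamuz show that if $\mu$ has finite first moment, then ergodic $(G,\mu)$-stationary spaces can have arbitrarily small positive Furstenberg entropy.

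  We show that every value between zero and the random walk entropy occurs, assuming only that $\mu$ has finite entropy. If $\mu$ has finite first moment, then each of these values is the random walk entropy of a quotient group of $G$. This proves a conjecture of Ron-George and Yadin. Both results extend to finitely generated groups that virtually embed in a right-angled Artin group, such as surface groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a countable group $G$ and a probability measure $\mu$ that is \emph{generating}, meaning that its support generates $G$ as a semigroup. An action of $G$ on a probability space $(X,\nu)$ is $(G,\mu)$-\emph{stationary} when $\mu*\nu=\nu$. Its Furstenberg entropy~\cite{Fur} is
\begin{align*}
  h_\mu(X,\nu)=\sum_{g\in G}\mu(g)\int_X\log\frac{dg\nu}{d\nu}\,dg\nu.
\end{align*}
If the Shannon entropy $H(\mu)$ is finite, then this number lies between zero and the random walk entropy $\hrw(G,\mu)=\lim_n H(\mu^n)/n$, and the Poisson boundary attains the upper bound~\cite{KV}. The realization problem asks which of the intermediate values are attained by ergodic spaces.

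\begin{definition*}
  $(G,\mu)$ has \emph{full realization} if every $t\in[0,\hrw(G,\mu)]$ is the Furstenberg entropy of an ergodic $(G,\mu)$-stationary space.
\end{definition*}

For groups with property (T), zero is an isolated value~\cite{Nevo}. The main theorem of Hartman and Tamuz~\cite{HT} says that there is no such gap when $G$ is virtually free and $\mu$ has finite first moment. We obtain the whole interval, with no moment condition.

\begin{maintheorem}\label{thm:irs}
  Let $G$ be a finitely generated virtually free group, and let $\mu$ be a generating measure with finite entropy. Then $(G,\mu)$ has full realization. Moreover, each value is attained by the Bowen space of an ergodic invariant random subgroup.
\end{maintheorem}

The assumption of finite entropy cannot be omitted. Take $G$ non-amenable and $\mu_0$ finitely supported and generating, and let $\mu$ be proportional to $\sum_{n\ge1}n^{-2}\mu_0^n$. The two measures have the same stationary spaces, and $h_{\mu_0^n}=n\cdot h_{\mu_0}$ (see~\cite[\S2.8]{HT}). Hence the Furstenberg entropies for $\mu$ are exactly $0$ and $\infty$.

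Under the original hypotheses of~\cite{HT}, the subgroup need not be random.

\begin{maintheorem}\label{thm:normal}
  Let $G$ be a finitely generated virtually free group, and let $\mu$ be a generating measure with finite first moment. Then for every $t\in[0,\hrw(G,\mu)]$ there is a normal subgroup $N\lhd G$ such that
  \begin{align*}
    \hrw(G/N,\overline\mu)=t,
  \end{align*}
  where $\overline\mu$ is the image of $\mu$. In particular, each such $t$ is the Furstenberg entropy of a factor of the Poisson boundary.
\end{maintheorem}

Ron-George and Yadin conjectured this for symmetric, finitely supported measures~\cite[Conjecture 1.2]{RGY}. They note that, even for free groups, it was not known whether the entropies of the quotients contain an interval. We do not know whether finite entropy suffices in Theorem~\ref{thm:normal}.

Call a group \emph{virtually special} if it has a finite index subgroup that embeds in a finitely generated right-angled Artin group. Examples include surface groups, finitely generated Coxeter groups, and cocompactly cubulated hyperbolic groups, among them the fundamental groups of closed hyperbolic $3$-manifolds~\cite{HW1,HW2,Agol}.

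\begin{maintheorem}\label{thm:special}
  Theorems~\ref{thm:irs} and~\ref{thm:normal} hold for every finitely generated virtually special group.
\end{maintheorem}

The proofs do not use a continuous path of spaces. We show that the entropy of a free group can be lowered to zero in arbitrarily small steps, in such a way that each intermediate quotient is, up to finite index, a subgroup of a product of free groups. We can therefore stop just above the target value and start again with smaller steps. This yields an increasing sequence of subgroups, and entropy is continuous along such sequences.

\subsection{Related results}

Bowen~\cite{Bowen} proves full realization for the simple random walk on a free group, and Hartman and Yadin~\cite{HY} extend this to finitely supported measures. The strongest earlier results that we know of are the following two. Ron-George and Yadin~\cite{RGY} prove Theorem~\ref{thm:irs} for symmetric measures with finite second moment, and ask what happens without the moment assumption. Brieussel and Zheng~\cite{BZ} prove full realization for free groups when $\mu$ has both finite entropy and finite logarithmic moment. A criterion for the continuity of the entropy of Bowen spaces is given by Brieussel and Oppelmayer~\cite{BO}.

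Less was known about quotient groups. For measures with finite first moment on a free group, Tamuz and Zheng~\cite{TZ} show that the set of entropies of quotients has no isolated points, except possibly its maximum. For constructions of continuum many values see~\cite{TZ} and Kassabov and Pak~\cite{KP}. For the simple random walk, Dodds~\cite{Dodds} suggests that factors of the Poisson boundary realize the whole interval, and announces joint work with Furman that realizes an interval near zero.

Several of our ingredients come from earlier work. Section~\ref{sec:entropy-chains} combines tree-like Schreier graphs, as in~\cite{Bowen}, with the long range percolation idea of~\cite{HT}. Producing quotients of small entropy by approximating an amenable group, and combining quotients diagonally, are ideas used in~\cite{TZ}. The limit flows of Section~\ref{sec:normal-chains} are those familiar from lamplighter and free metabelian groups~\cite{Kai,Ers}, and the approximation by amalgams in that section follows an argument of Bieri and Strebel~\cite{BS}. The removal of the moment condition relies on the boundary identification of Chawla, Forghani, Frisch and Tiozzo~\cite{CFFT}.

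\medskip

Section~\ref{sec:prelim} sets up notation and collects the tools we use. In Section~\ref{sec:realization} we reduce Theorems~\ref{thm:irs} and~\ref{thm:normal} to the existence of certain chains of subgroups in free groups. These are built in Sections~\ref{sec:entropy-chains} and~\ref{sec:normal-chains}. Theorem~\ref{thm:special} is proved in Section~\ref{sec:special}.

\section{Preliminaries and notation}\label{sec:prelim}

From now on $G$ is finitely generated, and $\mu$ is generating and has finite entropy. We write $|g|$ for word length. Finite first moment means that $\sum_g\mu(g)|g|<\infty$, which implies finite entropy. The increments $X_1,X_2,\ldots$ are independent with law $\mu$, and $Z_n=X_1\cdots X_n$. Mutual information is denoted by $I$. We will use the fact that random walks on $\Z$ have $\hrw=0$~\cite{KV}.

\subsection{Bowen spaces}

An \emph{invariant random subgroup} (IRS) is a conjugation invariant probability measure $\lambda$ on the subgroups of $G$. Its \emph{Bowen space} is the bundle over $\lambda$ whose fiber at $K$ is the Poisson boundary of the Markov chain $(KZ_n)$. Bowen~\cite{Bowen} (see also~\cite[\S2]{HY}) shows that this is a stationary space, that it is ergodic when $\lambda$ is, and that its Furstenberg entropy equals
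\begin{align}\label{eq:bowen}
  h_\mu(\lambda)=\lim_{n}\frac1n\int H(KZ_n)\,d\lambda(K)=\inf_n\frac1n\int H(KZ_n)\,d\lambda(K).
\end{align}

By the Markov property $I(X_1;KZ_n)$ is non-increasing in $n$. Denote its limit by $i_\mu(K)$. We have
\begin{align*}
  I(X_1;KZ_n)=H(KZ_n)-\sum_g\mu(g)H(g^{-1}KgZ_{n-1}).
\end{align*}
Integrating and summing over $n$ gives
\begin{align}\label{eq:information}
  h_\mu(\lambda)=\int i_\mu(K)\,d\lambda(K).
\end{align}

\subsection{The entropy of an almost normal subgroup}

A subgroup $K\le G$ is \emph{almost normal} if it has finitely many conjugates. In this case we set
\begin{align*}
  h_\mu(K)=\lim_n\frac1nH(KZ_n).
\end{align*}
Thus $h_\mu(K)=0$ when $K$ has finite index, and $h_\mu(N)=\hrw(G/N,\overline\mu)$ when $N$ is normal. The \emph{hitting measure} on a finite index subgroup $\Gamma$ is the law of the walk at its first return to $\Gamma$.

\begin{lemma}\label{lem:hitting}
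  Let $K$ be almost normal. The limit $h_\mu(K)$ exists, and is the same for all conjugates of $K$. If $\Gamma$ has finite index in $G$, then its hitting measure $\theta$ is generating and has finite entropy, and if $K\le\Gamma$ then
  \begin{align*}
    h_\theta(K)=[G:\Gamma]\cdot h_\mu(K).
  \end{align*}
\end{lemma}

This is a variant of the Abramov formula of~\cite{HLT}, and we prove it in Appendix~\ref{app:hitting}. If $\mu$ has finite first moment, then so does $\theta$~\cite[\S4.2]{HT}.

By the lemma, $h_\mu(K)$ is the entropy of the ergodic IRS that is uniform on the conjugates of $K$, and so Eqs.~\ref{eq:bowen} and~\ref{eq:information} apply to it. In particular $h_\mu(N)=i_\mu(N)$ for normal $N$.

\begin{claim}\label{clm:intersections}
  Let $K_i'\le K_i$ be almost normal subgroups, for $1\le i\le s$. Then
  \begin{align*}
    0\le h_\mu\Big(\bigcap_iK_i'\Big)-h_\mu\Big(\bigcap_iK_i\Big)\le\sum_i\big(h_\mu(K_i')-h_\mu(K_i)\big).
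  \end{align*}
\end{claim}
\begin{proof}
  The coset $(\bigcap_iK_i)Z_n$ and the tuple $(K_iZ_n)_i$ determine each other. The middle term is therefore the growth rate of $H((K_i'Z_n)_i\mid(K_iZ_n)_i)$, which is at most $\sum_iH(K_i'Z_n\mid K_iZ_n)$.
\end{proof}

\begin{claim}\label{clm:unions}
  Let $K_1\le K_2\le\cdots$ be almost normal subgroups. Then there is an ergodic IRS with entropy $\lim_jh_\mu(K_j)$. If all the $K_j$ are normal, then this limit equals $h_\mu(\bigcup_jK_j)$.
\end{claim}
\begin{proof}
  The action of $G$ on the conjugates of each $K_j$ extends continuously to the profinite completion $\widehat G$. For $x\in\widehat G$ let $K(x)$ be the union of the increasing sequence $xK_jx^{-1}$. The map $x\mapsto K(x)$ is Borel and equivariant, and $G$ acts ergodically on $\widehat G$ with its Haar measure. So the law $\lambda$ of $K(x)$ is an ergodic IRS. In the normal case it is the point mass at $\bigcup_jK_j$.

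  For any subgroup $K$ we have $H(KZ_n)=\E{-\log\mu^n(KZ_n)}$, where the integrand is at most $-\log\mu^n(Z_n)$. By dominated convergence, $H(xK_jx^{-1}Z_n)$ decreases to $H(K(x)Z_n)$. Eq.~\ref{eq:bowen} now gives
  \begin{align*}
    h_\mu(\lambda)=\inf_n\inf_j\frac1n\int H(xK_jx^{-1}Z_n)\,dx=\inf_jh_\mu(K_j).
  \end{align*}
\end{proof}

\subsection{Random walks on trees}

Our trees are countable, but need not be locally finite. We refer to~\cite{Serre} for Bass--Serre theory, including the fact that amalgams and HNN extensions of finite groups are virtually free.

Let $G$ act on a tree $T$ with base vertex $o$. The action is \emph{non-elementary} if there are two hyperbolic elements whose axes have no common end. In this case $Z_no$ converges almost surely to an end $\xi$, whose law has no atoms~\cite{MT}. The Furstenberg entropy of this law is $I(X_1;\xi)$.

\begin{theorem}[Chawla, Forghani, Frisch and Tiozzo]\label{thm:cfft}
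  Suppose that the action is non-elementary, and that the axis of some hyperbolic element contains a segment with finite pointwise stabilizer. Then the space of ends, with the law of $\xi$, is the Poisson boundary. Hence $I(X_1;\xi)=\hrw(G,\mu)$.
\end{theorem}

This is~\cite[Theorem 1.2]{CFFT}, whose WPD hypothesis holds by~\cite[Corollary 4.3]{MO}. It applies in particular to a non-abelian free group acting on its Cayley tree.

The next lemma says that little of the information in $\xi$ is lost under a map to another tree that is injective on a large finite set. It needs no moment condition, and is proved in Appendix~\ref{app:stability}.

\begin{lemma}\label{lem:stability}
  Let $G$ act non-elementarily on $T$, and let $\chi:G\to\Z$ be a homomorphism, possibly trivial. For each $j$, let $\ker\chi$ act on a tree $T_j$, and let $f_j:T\to T_j$ be a $\ker\chi$-equivariant map that sends adjacent vertices to adjacent or equal vertices. Suppose that on each finite set of vertices, $f_j$ is injective for all large $j$. Then
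  \begin{align*}
    \liminf_{j\to\infty}\,\liminf_{n\to\infty}I\big(X_1;f_j(Z_no)\big)\ge I(X_1;\xi).
  \end{align*}
\end{lemma}

\subsection{Admissible subgroups}

We call $K\le G$ \emph{admissible} if it is the kernel of a homomorphism from a finite index subgroup of $G$ to a finite direct product of free groups. Admissible subgroups are almost normal. Finite index subgroups are admissible, as are normal subgroups with virtually free quotient.

The class is closed under conjugation and finite intersections, and so under taking normal cores. Also, if $\Gamma$ has finite index in $G$, then the preimage of an admissible subgroup under a homomorphism defined on $\Gamma$ is admissible in $G$.

\section{Full realization for virtually free groups}\label{sec:realization}

Theorems~\ref{thm:irs} and~\ref{thm:normal} follow from a statement about arbitrary finitely generated groups, which we will use again in Section~\ref{sec:special}.

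\begin{proposition}\label{prop:realization}
  Let $K\le G$ be admissible, and let $0\le t\le h_\mu(K)$. Then there is an ergodic IRS $\lambda$ with $h_\mu(\lambda)=t$. If $\mu$ has finite first moment, then there is a normal subgroup $N$ with $h_\mu(N)=t$.
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:irs} and~\ref{thm:normal}]
  The trivial subgroup of a virtually free group is admissible, and its entropy is $\hrw(G,\mu)$. Apply the proposition to it.
\end{proof}

Define an \emph{$\eps$-chain from $K$ to $K'$} to be a finite sequence of admissible subgroups $K=K_0\ge K_1\ge\cdots\ge K_r=K'$ with $h_\mu(K_{i+1})-h_\mu(K_i)\le\eps$ for all $i$. The following two propositions are proved in the next two sections.

\begin{proposition}\label{prop:chains}
  Let $F$ be a free group of finite rank $d\ge3$, and let $\mu$ be a generating measure on $F$ with finite entropy. For every $\eps>0$ there is an $\eps$-chain from $F$ to $\{e\}$.
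\end{proposition}

\begin{proposition}\label{prop:normal-chains}
  If in addition $\mu$ has finite first moment, then the chain can be chosen to consist of normal subgroups.
\end{proposition}

Both statements are obvious in ranks $0$ and $1$, where all entropies vanish. We first transfer them to $G$.

\begin{lemma}\label{lem:step}
  Let $K\le G$ be admissible, let $0\le t<h_\mu(K)$ and let $\eps>0$. Then there is an admissible $K'\ge K$ with $t<h_\mu(K')\le t+\eps$. If $K$ is normal and $\mu$ has finite first moment, then $K'$ can be taken to be normal.
\end{lemma}
\begin{proof}
  Write $K=\bigcap_{i=1}^s\ker\varphi_i$, where $\Gamma$ has finite index in $G$ and each $\varphi_i:\Gamma\to F_i$ is a surjection onto a finitely generated free group. We may assume that no $F_i$ has rank $2$. Indeed, if one does, replace $\Gamma$ by the preimage of an index two subgroup of that $F_i$, replace the targets by the images of the new $\Gamma$, and repeat if necessary.

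  Let $\theta$ be the hitting measure on $\Gamma$. In each $F_i$, choose an $\eps$-chain from $F_i$ to $\{e\}$ for the measure $\varphi_{i*}\theta$. Consider the subgroups $\bigcap_i\varphi_i^{-1}(L_i)$, with $L_i$ a term of the $i$th chain, and advance one of the $L_i$ at a time. By Claim~\ref{clm:intersections} this gives an $\eps$-chain from $\Gamma$ to $K$ for $\theta$. By Lemma~\ref{lem:hitting} it is an $\eps/[G:\Gamma]$-chain for $\mu$. Since $h_\mu(\Gamma)=0$, we can take $K'$ to be its first term with entropy greater than $t$.

  In the normal case use Proposition~\ref{prop:normal-chains}, so that each term $L$ of this chain is normal in $\Gamma$. Replace $L$ by its core $\bigcap_{g\Gamma\in G/\Gamma}gLg^{-1}$. Conjugation preserves $h_\mu$, and so by Claim~\ref{clm:intersections} the cores form an $\eps$-chain for $\mu$. It starts at a finite index subgroup and ends at $K$, and we choose $K'$ as before.
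\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:realization}]
  If $\mu$ has finite first moment, first replace $K$ by its core, which does not decrease $h_\mu(K)$. The case $t=h_\mu(K)$ is clear. Otherwise, repeated use of Lemma~\ref{lem:step} gives admissible subgroups $K\le K_1\le K_2\le\cdots$ with
  \begin{align*}
    t<h_\mu(K_j)\le t+1/j,
  \end{align*}
  all of them normal if $\mu$ has finite first moment. Now apply Claim~\ref{clm:unions}.
\end{proof}

\section{Chains for finite entropy measures}\label{sec:entropy-chains}

In this section and the next, $F$ is free with basis $s_1,\ldots,s_d$, and $h=\hrw(F,\mu)$, which is positive since $F$ is not amenable.

Let $\chi:F\to\Z$ be the exponent sum of $s_1$. Its kernel is the free product of the groups $A_i=s_1^i\langle s_2,\ldots,s_d\rangle s_1^{-i}$, for $i\in\Z$. Given $S\subseteq\Z$, let $K_S$ be the normal closure in $\ker\chi$ of the $A_i$ with $i\notin S$. Then $K_S$ decreases as $S$ grows, $K_\Z=\{e\}$, and $gK_Sg^{-1}=K_{S+\chi(g)}$.

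The Schreier graph of $\ker\chi$ is the line $\Z$ with $d-1$ loops at each vertex. To obtain the Schreier graph of $K_S$, delete the loops outside $S$, pass to the universal cover, and reattach the deleted loops at every lift of their vertices. So this graph is a tree with loops attached. It looks like the Cayley tree of $F$ at heights in $S$, and like $\Z$ at the other heights. The next lemma turns this picture into entropy estimates.

\begin{lemma}\label{lem:open-closed}
  For every $\delta>0$ there are $n$ and $R$ such that the following hold for all $S\subseteq\Z$.
  \begin{enumerate}
  \item $H(K_SZ_n)\le(h+\delta)n$.
  \item If $S$ is disjoint from $[-R,R]$, then $H(K_SZ_n)\le\delta n$.
  \item If $S$ contains all the integers in $[-R,R]$, then $i_\mu(K_S)\ge h-\delta$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Choose $n$ with $H(Z_n)\le(h+\delta)n$ and $H(\chi(Z_n))\le\delta n/2$. Then (1) holds. We show that (2) and (3) hold for all large $R$.

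  Let $Z'$ equal $Z_n$ if $|Z_n|>R$, and $e$ otherwise. Since $H(Z_n)<\infty$, we have $H(Z')\to0$ as $R\to\infty$. In the situation of (2), $K_Sg=K_Ss_1^{\chi(g)}$ whenever $|g|\le R$. Thus $K_SZ_n$ is a function of $\chi(Z_n)$ and $Z'$, and (2) follows.

  If (3) fails for arbitrarily large $R$, then there are sets $S_j\supseteq\{-j,\ldots,j\}$ with $i_\mu(K_{S_j})<h-\delta$. Let $T$ be the Cayley tree with $o=e$, let $T_j$ be the Schreier graph of $K_{S_j}$ without its loops, and let $f_j(g)=K_{S_j}g$. The group $\ker\chi$ normalizes $K_{S_j}$, so it acts on $T_j$, and $f_j$ is equivariant. A geodesic in the ball of radius $j$ is mapped to a non-backtracking path in $T_j$, so $f_j$ is injective on this ball. Lemma~\ref{lem:stability} and Theorem~\ref{thm:cfft} now give $\liminf_ji_\mu(K_{S_j})\ge h$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:chains}]
  Fix $0<\delta<h$, and take $n$ and $R$ from the lemma. For $0\le k\le m$ let $L_k=K_S$, where $S=\{0,\ldots,k-1\}+m\Z$. This is the kernel of the retraction
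  \begin{align*}
    \chi^{-1}(m\Z)=\langle s_1^m\rangle*A_0*\cdots*A_{m-1}\longrightarrow\langle s_1^m\rangle*A_0*\cdots*A_{k-1},
  \end{align*}
  and so it is admissible. A uniformly random conjugate of $L_k$ corresponds to a uniformly random shift of $S$ modulo $m$. At least $k-2R$ of the $m$ shifts satisfy the hypothesis of (3), and at least $m-k-2R$ satisfy that of (2). Using Eq.~\ref{eq:information} for the lower bound and Eq.~\ref{eq:bowen} for the upper bound, we get
  \begin{align*}
    \frac{k-2R}{m}(h-\delta)\le h_\mu(L_k)\le\frac{k+2R}{m}(h+\delta)+\delta.
  \end{align*}
  For $m$ large it follows that $|h_\mu(L_k)-kh/m|\le3\delta$ for all $k$, and that $h/m\le\delta$. Then $F\ge L_0\ge\cdots\ge L_m=\{e\}$ is a $7\delta$-chain.
\end{proof}

\section{Chains of normal subgroups}\label{sec:normal-chains}

We now prove Proposition~\ref{prop:normal-chains}, and so assume that $\mu$ has finite first moment. The plan is to let $F$ act on a tree in which the walk visits new edges very slowly. On each edge we place a large lamp, so that the lamps together record nearly all of the entropy. We then reveal the lamps one bit at a time. Each such step costs little entropy, because few edges are visited.

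\subsection{Proof of Proposition~\ref{prop:normal-chains}}

Let $V=V_a*_CV_b$ be an amalgam of finite $2$-groups with $[V_a:C]=[V_b:C]=4$. Its Bass--Serre tree is $4$-regular, with edge set $V/C$. Let $\pi:F\to V$ be a surjective homomorphism that sends each $s_i$ into $V_a\cup V_b$. The \emph{trace} of $g\in F$ is
\begin{align*}
  S(g)=\{\pi(u)C\,:\,u\text{ is a prefix of the reduced word }g\},
\end{align*}
where the prefixes include $e$ and $g$. It is a connected set of edges that contains the base edge $C$.

\begin{lemma}\label{lem:slow}
  For every $\delta>0$ one can choose $V$ and $\pi$ as above with
  \begin{align*}
    \lim_n\frac1n\E{|S(Z_n)|}\le\delta.
  \end{align*}
\end{lemma}

Fix such $\delta$, $V$ and $\pi$. Given a finite $2$-group $Q$ that is a quotient of $F$, let $A=V\times Q$, and write $\overline g$ for the image of $g\in F$ in $A$. Let $M=\Ftwo[A]^d$, where $\Ftwo$ is the field with two elements. The \emph{flow} $c(g)\in M$ is defined as follows. Its coefficient at $(x,i)$ is the parity of the number of edges $\{u,us_i\}$ with $\overline u=x$ on the geodesic $[e,g]$ in the Cayley tree. Then
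\begin{align*}
  c(gg')=c(g)+\overline g\,c(g'),
\end{align*}
so that $g\mapsto(c(g),\overline g)$ is a homomorphism $F\to M\rtimes A$, the Magnus homomorphism modulo $2$. Denote its kernel by $N_Q$.

\begin{lemma}\label{lem:bits}
  There are normal subgroups $\ker\pi\ge N_0\ge\cdots\ge N_r=N_Q$ of $F$ such that each $\ker\pi/N_i$ is locally finite, $h_\mu(N_0)\le3\delta$, and $h_\mu(N_{i+1})-h_\mu(N_i)\le3\delta$ for all $i$.
\end{lemma}

\begin{lemma}\label{lem:recover}
  $\sup_Qh_\mu(N_Q)=h$.
\end{lemma}

The $N_i$ need not be admissible. The last lemma corrects this.

\begin{lemma}\label{lem:cover}
  Let $N\le\ker\pi$ be normal in $F$, with $\ker\pi/N$ locally finite. Then there is a normal subgroup $N'\le N$ of $F$ such that $F/N'$ is virtually free and $h_\mu(N')\le h_\mu(N)+\delta$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:normal-chains}]
  Choose $Q$ with $h_\mu(N_Q)\ge h-\delta$. Take $N_i$ from Lemma~\ref{lem:bits} and $N_i'\le N_i$ from Lemma~\ref{lem:cover}. The subgroups $K_i=N_0'\cap\cdots\cap N_i'$ are normal and admissible. Since $K_{i+1}=K_i\cap N'_{i+1}$ and $K_i=K_i\cap N_i$, Claim~\ref{clm:intersections} gives
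  \begin{align*}
    h_\mu(K_{i+1})-h_\mu(K_i)\le h_\mu(N_{i+1}')-h_\mu(N_i)\le4\delta.
  \end{align*}
  Also $h_\mu(K_0)\le4\delta$ and $h_\mu(K_r)\ge h-\delta$. Hence $F\ge K_0\ge\cdots\ge K_r\ge\{e\}$ is a $4\delta$-chain.
\end{proof}

\subsection{A slow action on a tree}

The group $V$ will be an approximation of the lamplighter group over the infinite dihedral group $D=\langle a,b\mid a^2,b^2\rangle$.

\begin{proof}[Proof of Lemma~\ref{lem:slow}]
  For $\Omega\subseteq D$ let $L(\Omega)$ be the elementary abelian $2$-group with basis $\{z_w:w\in\Omega\}$. The group $D$ acts on $L(D)$ by left translation of the indices. Let $B$ be the ball of radius $\ell$ in $D$. It has $2\ell+1$ elements, while $B\cup aB$ and $B\cup bB$ have $2\ell+2$. So $C=L(B)$ has index $4$ in each of
  \begin{align*}
    V_a=L(B\cup aB)\rtimes\langle a\rangle\qquad\text{and}\qquad V_b=L(B\cup bB)\rtimes\langle b\rangle.
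  \end{align*}
  Let $V=V_a*_CV_b$, and set $\pi(s_1)=a$, $\pi(s_2)=b$, and $\pi(s_i)=z_e$ for $i\ge3$. We regard elements of $D$ as elements of $V$ in the obvious way. Induction on $|w|$ shows that $wz_ew^{-1}=z_w$ for all $w\in B$. As $V$ is generated by $a$, $b$ and $C$, it follows that $\pi$ is onto.

  Let $\omega:F\to D$ send $s_1$ to $a$, $s_2$ to $b$, and the other generators to $e$. If $|u|\le\ell$, then moving the letters $z_e$ to the right writes $\pi(u)$ as $\omega(u)$ times a product of elements $w^{-1}z_ew$ with $w\in B$. Therefore $\pi(u)C=\omega(u)C$. Let $R(g)$ be the maximum of $|\omega(u)|$ over the prefixes $u$ of $g$, which does not depend on $\ell$. We have shown that
  \begin{align}\label{eq:trace}
    |S(g)|\le2R(g)+1\qquad\text{whenever }|g|\le\ell.
  \end{align}

  Next we check that $\E{R(Z_n)}=o(n)$. Let $D$ act on $\Z$ by $a(x)=-x$ and $b(x)=1-x$, and write $\omega(X_k)$ as $x\mapsto\sigma_kx+t_k$. Then $t_k$ is integrable, and the translation part of $\omega(Z_n)$ is $\sum_{k\le n}\sigma_1\cdots\sigma_{k-1}t_k$. The pairs $(\sigma_1\cdots\sigma_{k-1},X_k)$ form an irreducible Markov chain, whose stationary law is the product of the uniform measure on $\{\pm1\}$ with $\mu$. By the ergodic theorem the sum is almost surely $o(n)$, and hence so is $|\omega(Z_n)|$. The geodesic $[e,Z_n]$ is covered by the geodesics $[Z_k,Z_{k+1}]$, and so
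  \begin{align*}
    R(Z_n)\le\max_{k<n}\big(|\omega(Z_k)|+|X_{k+1}|\big)=o(n)
  \end{align*}
  almost surely. The variables $R(Z_n)/n$ are bounded by $\frac1n\sum_{k\le n}|X_k|$, so they are uniformly integrable and their expectations tend to zero.

  Fix $n$ with $\E{2R(Z_n)+1}\le\delta n/2$. Then fix $\ell$ with
  \begin{align*}
    \E{(|Z_n|+1)\mathbf 1_{\{|Z_n|>\ell\}}}\le\delta n/2.
  \end{align*}
  Since $|S(g)|\le|g|+1$ always, Eq.~\ref{eq:trace} gives $\E{|S(Z_n)|}\le\delta n$. Finally, $S(gg')\subseteq S(g)\cup\pi(g)S(g')$. The sequence $\E{|S(Z_k)|}$ is therefore subadditive, and the lemma follows.
\end{proof}

\subsection{The entropy of flows}

\begin{proof}[Proof of Lemma~\ref{lem:bits}]
  Let $U=C\times Q\le A$, and let $J_0=\Ftwo[U]^d$. The cosets $xU$ correspond to the edges of the tree, and $M=\bigoplus_{xU\in A/U}xJ_0$. By definition, the components of $c(g)$ vanish outside of $S(g)$.

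  Since $U$ is a finite $2$-group, its only simple module over $\Ftwo$ is the trivial one. So there are $U$-submodules $J_0\supset J_1\supset\cdots\supset J_r=0$, each of index $2$ in the previous one. Then $M_i=\bigoplus_{xU}xJ_i$ is an $A$-submodule of $M$. Let $N_i$ be the kernel of the homomorphism
  \begin{align*}
    \psi_i:F\to(M/M_i)\rtimes A,\qquad\psi_i(g)=(c(g)+M_i,\overline g).
  \end{align*}
  Then $N_r=N_Q$, and $\ker\pi/N_i$ embeds in the locally finite group $(M/M_i)\rtimes Q$.

  Write $S=S(Z_n)$. We can encode $S$ by exploring its $|S|+1$ vertices outward from the base edge, recording at each one which of the three outward edges belong to $S$. This is a prefix code, and so $H(S)\le3(\E{|S|}+1)\log2$.

  Given $S$ and $\psi_i(Z_n)$, there are at most $2^{|S|}$ possibilities for $\psi_{i+1}(Z_n)$. Given $S$ alone, there are at most $|S||U|\le2^{|S|}|U|$ possibilities for $\psi_0(Z_n)$. Hence both $H(\psi_0(Z_n))$ and $H(\psi_{i+1}(Z_n)\mid\psi_i(Z_n))$ are at most $4\log2\cdot\E{|S|}$, up to an additive constant independent of $n$. Divide by $n$, and note that $4\log2<3$.
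\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:recover}]
  Free groups are residually finite $2$-groups. So we can choose finite $2$-quotients $Q_j$ of $F$ whose kernels decrease to $\{e\}$. Let $c_j$ be the corresponding flows, and let $\xi$ be the limit of $Z_n$ in the Cayley tree.

  The group $V$ is not amenable, so the walk $\pi(Z_n)$ is transient~\cite{Woess}. Its expected number of visits to any point is then at most some constant $\kappa$. Let $Y$ be the union of the geodesics $[Z_k,Z_{k+1}]$. Every vertex of $Y$ has the form $Z_ku$ with $u$ a prefix of $X_{k+1}$, and $X_{k+1}$ is independent of $Z_k$. Hence for each $v\in V$
  \begin{align*}
    \E{|Y\cap\pi^{-1}(v)|}\le\kappa\,\E{|X_1|+1}<\infty.
  \end{align*}
  Thus $Y$, which contains $[e,\xi)$ and every $[e,Z_n]$, almost surely meets each fiber of $\pi$ in a finite set. It follows that $c_j(Z_n)$ converges coordinatewise. The coefficient of the limit $c_j^\infty$ at $(x,i)$ is the parity of the number of edges $\{u,us_i\}$ on $[e,\xi)$ with $\overline u=x$.

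  For every $n$, $c_j^\infty$ is a function of $(N_{Q_j}Z_k)_{k\ge n}$. So by the Markov property
  \begin{align*}
    h_\mu(N_{Q_j})=i_\mu(N_{Q_j})\ge I(X_1;c_j^\infty).
  \end{align*}
  Each $c_j^\infty$ is a function of $c_{j+1}^\infty$, and together they determine $\xi$. Indeed, fix $u\in F$. For large $j$, the quotient $Q_j$ separates $u$ from the finitely many other points of $Y$ in the same fiber of $\pi$. The coefficient of $c_j^\infty$ at $(\overline u,i)$ then tells whether $\{u,us_i\}$ lies on $[e,\xi)$. Therefore $I(X_1;c_j^\infty)$ increases to $I(X_1;\xi)$, which equals $h$ by Theorem~\ref{thm:cfft}.
\end{proof}

\subsection{Virtually free covers}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
  The group $\Lambda=F/N$ maps onto $V$. So $\Lambda=\Lambda_a*_{\Lambda_C}\Lambda_b$, where $\Lambda_a$, $\Lambda_b$ and $\Lambda_C$ are the preimages of $V_a$, $V_b$ and $C$. These three groups are countable and locally finite. Exhaust them by increasing sequences of finite subgroups with $\Lambda_C^k\le\Lambda_a^k\cap\Lambda_b^k$. Then $\Lambda$ is the direct limit of the virtually free groups $W_k=\Lambda_a^k*_{\Lambda_C^k}\Lambda_b^k$.

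  Since $F$ is free of finite rank, the map $F\to\Lambda$ lifts to some $W_{k_0}$. For $k\ge k_0$, the kernels of the compositions $F\to W_{k_0}\to W_k$ have virtually free quotients, and they increase to $N$. By Claim~\ref{clm:unions} their entropies tend to $h_\mu(N)$.
\end{proof}

\section{Full realization for virtually special groups}\label{sec:special}

To apply Proposition~\ref{prop:realization} we need admissible subgroups that retain nearly all of the entropy.

\begin{proposition}\label{prop:special}
  Let $G$ be a finitely generated subgroup of a finitely generated right-angled Artin group. Then $\hrw(G,\mu)$ is the supremum of $h_\mu(K)$ over the admissible subgroups $K\le G$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:special}]
  By Lemma~\ref{lem:hitting}, the conclusion of Proposition~\ref{prop:special} passes from a finite index subgroup, with its hitting measure, to the whole group. So Proposition~\ref{prop:realization} realizes every $t<\hrw(G,\mu)$. The trivial subgroup realizes $\hrw(G,\mu)$.
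\end{proof}

\subsection{Actions on Bass--Serre trees}

Let $A$ be the right-angled Artin group, and let $v$ be one of its standard generators. Let $B$ be generated by the other standard generators, and let $C\le B$ be generated by those that commute with $v$. Then $A$ is the HNN extension of $B$ in which $v$ centralizes $C$. Denote its Bass--Serre tree by $T_v$.

If $G$ contains a hyperbolic element for $T_v$, let $T_v'$ be the minimal $G$-invariant subtree, and let $N_v$ be the kernel of the action of $G$ on $T_v'$. Otherwise let $N_v=G$.

An element that fixes a vertex of $T_v$ is conjugate into $B$, and so is conjugate to its image under the retraction of $A$ that kills $v$. Composing these retractions shows that an element that fixes a vertex in every $T_v$ is trivial. Hence
\begin{align}\label{eq:faithful}
  \bigcap_vN_v=\{e\}.
\end{align}

The next claim is in the spirit of Minasyan and Osin~\cite{MO}.

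\begin{claim}\label{clm:wpd}
  Either $G/N_v$ is virtually cyclic, or its action on $T_v'$ satisfies the hypotheses of Theorem~\ref{thm:cfft}.
\end{claim}
\begin{proof}
  A \emph{parabolic} subgroup of $A$ is a conjugate of a subgroup generated by standard generators. The intersection of two parabolic subgroups is parabolic, and chains of parabolic subgroups have bounded length~\cite[\S3]{AM}. Edge stabilizers in $T_v$ are parabolic. Hence so is the pointwise stabilizer $\St(Y)\le A$ of any subtree $Y$ that contains an edge.

  We may assume that $G$ contains a hyperbolic element. By minimality, a normal subgroup of $G$ that fixes a vertex of $T_v'$ is contained in $N_v$.

  If the action is elementary, then $G$ preserves a line or fixes an end. In the first case $G/N_v$ embeds in the infinite dihedral group. In the second, let $x_0,x_1,\ldots$ be a ray in $T_v'$ to the fixed end. The kernel of the Busemann homomorphism $G\to\Z$ is the increasing union of the groups $G\cap\St(\{x_k,x_{k+1},\ldots\})$. This sequence stabilizes. So the kernel fixes a vertex and lies in $N_v$, and $G/N_v$ is cyclic.

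  Suppose that the action is non-elementary. Choose a hyperbolic $g\in G$ and a non-trivial segment $\sigma$ of its axis so that $\St(\sigma)$ is minimal among all such choices. If the axis of a hyperbolic element of $G$ contains $\sigma$, then the pointwise stabilizer of this axis equals $\St(\sigma)$, and so the element normalizes $\St(\sigma)$.

  Let $g^+$ and $g^-$ be the attracting and repelling ends of $g$, and let $x\in G$ satisfy $xg^+\ne g^-$. Take half-trees $U^\pm$ around $g^\pm$, on either side of $\sigma$, with $xU^+$ disjoint from $U^-$. For large $n$, the element $g^nxg^n$ maps the complement of $U^-$ into $U^+$. It is therefore hyperbolic, with an axis that contains $\sigma$. It follows that $x$ normalizes $\St(\sigma)$.

  The remaining elements $x$ lie in a single coset of the stabilizer of $g^+$, which has infinite index, and the complement of such a coset generates $G$. Hence $G\cap\St(\sigma)$ is normal in $G$, and so equals $N_v$. That is, $\sigma$ has trivial pointwise stabilizer in $G/N_v$.
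\end{proof}

\subsection{Proof of Proposition~\ref{prop:special}}

By Eq.~\ref{eq:faithful} and Claim~\ref{clm:intersections}, it is enough to find, for each $v$, admissible subgroups $K\ge N_v$ with $h_\mu(K)$ arbitrarily close to $h_\mu(N_v)$. If $G/N_v$ is virtually cyclic, then $h_\mu(N_v)=0$ and we take $K=G$. Otherwise fix $o\in T_v'$, and let $\xi=\lim_nZ_no$. By Claim~\ref{clm:wpd} and Theorem~\ref{thm:cfft}, $I(X_1;\xi)=h_\mu(N_v)$.

Let $B_j$ be the quotient of $B$ by the intersection of its subgroups of index at most $j$, and let $C_j$ be the image of $C$ in this finite group. Let $\Lambda_j$ be the HNN extension of $B_j$ whose stable letter centralizes $C_j$. It is virtually free. The natural map $A\to\Lambda_j$ induces an equivariant simplicial map $f_j$ from $T_v$ to the Bass--Serre tree of $\Lambda_j$.

As a retract of the residually finite group $B$, the subgroup $C$ is closed in the profinite topology. So two distinct cosets of $C$ in $B$ have distinct images in $B_j/C_j$ for all large $j$. Hence two distinct edges at a vertex of $T_v$ have distinct images under $f_j$ for all large $j$. A locally injective map of trees is injective, and so on each finite subtree $f_j$ is injective for all large $j$.

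Let $K_j\ge N_v$ be the kernel of the action of $G$ on $f_j(T_v')$. Then $G/K_j$ is the quotient of a subgroup of $\Lambda_j$ by a finite normal subgroup. So it is virtually free, and $K_j$ is admissible. Since $f_j(Z_no)$ is a function of $K_jZ_n$, Lemma~\ref{lem:stability}, with $\chi$ trivial, gives
\begin{align*}
  \liminf_jh_\mu(K_j)=\liminf_ji_\mu(K_j)\ge I(X_1;\xi)=h_\mu(N_v).
\end{align*}
This completes the proof. \qed

\appendix

\section{Entropy and hitting measures}\label{app:hitting}

\begin{proof}[Proof of Lemma~\ref{lem:hitting}]
  Let $\tau\ge1$ be a stopping time with finite mean, and let $n\ge0$. The event $E_i=\{\min(n,\tau)<i\le\max(n,\tau)\}$ is independent of $X_i$. Let $Y_i$ equal $X_i$ on $E_i$, and $e$ elsewhere. Then $Z_n^{-1}Z_\tau$ is a function of $\tau$ and the $Y_i$, and $H(Y_i\mid\tau)\le H(Y_i\mid\mathbf 1_{E_i})=\P{E_i}H(\mu)$. Since $H(\tau)\le1+\log\E\tau$, we get
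  \begin{align}\label{eq:stopping}
    H(Z_n^{-1}Z_\tau)\le1+\log\E{\tau}+H(\mu)\,\E{|\tau-n|}.
  \end{align}

  Let $\Gamma$ have index $m$, fix $g\in G$, and let $\tau_k$ be the $k$th time $n\ge1$ at which $gZ_n\in\Gamma$. The chain $\Gamma gZ_n$ is finite and irreducible, with uniform stationary law. So $\tau_1$ has finite mean, and the differences $\tau_{k+1}-\tau_k$ are i.i.d.\ with mean $m$. By Eq.~\ref{eq:stopping} with $n=0$, $Z_{\tau_1}$ has finite entropy, and in particular $H(\theta)<\infty$. Cutting paths at their returns to $\Gamma$ shows that $\theta$ is generating.

  By the law of large numbers $\E{|\tau_k-mk|}=o(k)$. Hence, by Eq.~\ref{eq:stopping},
  \begin{align}\label{eq:time-change}
    |H(KgZ_{\tau_k})-H(KgZ_{mk})|\le H(Z_{mk}^{-1}Z_{\tau_k})=o(k).
  \end{align}
  Note also that $H(KgZ_n)$ changes by at most $H(\mu)$ when $n$ increases by one.

  First take $\Gamma$ to be the normalizer of $K$. Then $KgZ_{\tau_k}$ is a random walk on the group $\Gamma/K$, whose step distribution does not depend on $g$, and whose starting point has finite entropy. By Eq.~\ref{eq:time-change}, $\frac1nH(KgZ_n)=\frac1nH(g^{-1}KgZ_n)$ converges to a limit that does not depend on $g$. For a general $\Gamma\ge K$, Eq.~\ref{eq:time-change} with $g=e$ gives $h_\theta(K)=m\cdot h_\mu(K)$.
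\end{proof}

\section{Stability of the limit end}\label{app:stability}

Here we prove Lemma~\ref{lem:stability}. For a vertex or end $x$ of $T$, let $x|_r$ be the vertex at distance $r$ from $o$ on the geodesic to $x$, or $x$ itself if $d(o,x)<r$. We use the same notation in $T_j$, with base vertex $f_j(o)$. We first show that the way back to the origin cannot be predicted from $\chi(Z_k)$.

\begin{claim}\label{clm:guess}
  For every $\eta>0$ there is an $L$ such that, for all large enough $k$, every function $w:\Z\to T$ satisfies
  \begin{align*}
    \P{(Z_k^{-1}o)|_L=w(\chi(Z_k))}\le4\eta.
  \end{align*}
\end{claim}
\begin{proof}
  Let $\check Z_n$ be the walk with increments distributed as $X_1^{-1}$, and let $\check\xi$ be its limit end. For some $L$, all atoms of $\check\xi|_L$ have mass less than $\eta$. Otherwise the vertices that lie on $[o,\check\xi)$ with probability at least $\eta$ would form an infinite, locally finite subtree, and an end of this subtree would be an atom of $\check\xi$.

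  Choose $m$ so that, with probability at least $1-\eta$, $(\check Z_no)|_L=\check\xi|_L$ for all $n\ge m$. For $k\ge m$ let
  \begin{align*}
    Y=(X_k^{-1}\cdots X_{k-m+1}^{-1}o)|_L.
  \end{align*}
  Then the atoms of $Y$ have mass at most $2\eta$, and $Y=(Z_k^{-1}o)|_L$ with probability at least $1-\eta$. Since $Y$ is a function of the last $m$ increments,
  \begin{align*}
    I(Y;\chi(Z_k))\le H(\chi(Z_k))-H(\chi(Z_{k-m})).
  \end{align*}
  The right hand side tends to $m$ times the entropy of a random walk on $\Z$, that is, to zero. By Pinsker's inequality, for large $k$ the joint law of $Y$ and $\chi(Z_k)$ is within $\eta$, in total variation, of the product of its marginals. Under the product law, $Y=w(\chi(Z_k))$ has probability at most $2\eta$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stability}]
  Fix $r$ and $\eta>0$. Take $L$ and $k$ as in the claim, with $k$ so large that, with probability at least $1-\eta$,
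  \begin{align*}
    d(o,Z_ko)\ge r+L\qquad\text{and}\qquad(Z_ko)|_r=\xi|_r.
  \end{align*}
  Choose a finite $S\subset G$ with $\P{Z_k\in S}\ge1-\eta$, and let $T'$ be the finite subtree spanned by $o$ and $S^{-1}o$. For each $s\in\chi(S)$ fix $g_s\in S$ with $\chi(g_s)=s$. Let $j$ be so large that $f_j$ is injective on each $g_sT'$.

  Let $n\ge k$ and $W=Z_k^{-1}Z_n$. For $s\in\chi(S)$ there is at most one $y\in T'$ for which $f_j(g_sy)$ is the vertex at distance $L$ from $f_j(g_so)$ on the geodesic to $f_j(g_sWo)$. Let $w(s)$ be this $y$ when it exists, and let $w(s)=o$ in all other cases. The function $w$ depends only on $W$, which is independent of $Z_k$. So by the claim, $(Z_k^{-1}o)|_L\ne w(\chi(Z_k))$ with probability at least $1-4\eta$.

  Suppose that all three of these likely events occur, and write $g=Z_k$ and $s=\chi(g)$. Since $gg_s^{-1}\in\ker\chi$, the maps $x\mapsto f_j(gx)$ and $x\mapsto f_j(g_sx)$ differ by an automorphism of $T_j$. Hence $f_j$ is injective on $gT'$, and maps $[o,go]$ isometrically onto a geodesic. Moreover, as $(g^{-1}o)|_L\ne w(s)$, the geodesics from $f_j(go)$ to $f_j(o)$ and to $f_j(gWo)$ share fewer than $L$ edges. The geodesic from $f_j(o)$ to $f_j(Z_no)$ therefore begins with the image of the first $r$ edges of $[o,go]$. We conclude that for all large $j$ and all $n\ge k$,
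  \begin{align*}
    \P{f_j(Z_no)|_r=f_j(\xi|_r)}\ge1-6\eta.
  \end{align*}

  For large $j$, $f_j$ is also injective on a fixed finite set that contains $\xi|_r$ with probability at least $1-\eta$. Then $\xi|_r$ can be recovered from $f_j(Z_no)$ with error probability at most $7\eta$. Let $\zeta$ be any function of $\xi|_r$ that takes finitely many values. We have
  \begin{align*}
    I(X_1;f_j(Z_no))\ge I(X_1;\zeta)-H(\zeta\mid f_j(Z_no)).
  \end{align*}
  By Fano's inequality, the last term is bounded by a quantity that depends only on $\zeta$ and $\eta$, and tends to zero with $\eta$. So the double limit inferior in the lemma is at least $I(X_1;\zeta)$. The supremum of this over $r$ and $\zeta$ is $I(X_1;\xi)$.
\end{proof}

\end{document}
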